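\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,slashed,fullpage,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cN}{{\cal N}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\ua}{{\underline{a}}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Gaugings and $\cN=2$ Anti-de Sitter Vacua of $\cN=4$ Supergravity
with Local Scaling Symmetry\par}
\vspace{25pt}
ABSTRACT
\end{center}
We classify the gaugings of four-dimensional $\cN=4$ supergravity with $n$
vector multiplets that involve the scaling symmetry, and all their anti-de
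Sitter vacua with extended supersymmetry. If the trombone part
$\theta_{\alpha M}$ of the embedding tensor has rank one, the gauging is
determined by a metric Lie algebra with additional linear data. If it has rank
two, the gauging belongs to one of three series or is one of sixteen sporadic
solutions built from representations of $\mathfrak{sl}(2,\R)$. Supersymmetric
anti-de Sitter vacua exist precisely for $n\geq2$ and preserve at most $\cN=2$
supersymmetry. The $\cN=2$ vacua form three explicit families, with
$\xi=-\theta$, $\xi=\theta/3$ and $\xi=\theta$, which start at $n=2$, $5$ and
$4$ respectively.

\tableofcontents

\section{Introduction}

Half-maximal supergravity in four dimensions can be coupled to any number $n$
of vector multiplets. Its Lagrangian gaugings are described by two constant
$\text{SL}(2,\R)\times\text{SO}(6,n)$ tensors $f_{\alpha MNP}$ and
$\xi_{\alpha M}$ \cite{SW,DLNT}. The field equations of the ungauged theory
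also have a scaling, or trombone, symmetry, which can be gauged at the price
of giving up the action. Theories of this kind first appeared in ten
dimensions \cite{HLW,LLP}. Their embedding tensor formulation is due to
\cite{LS}, and the maximal four-dimensional theory was worked out in
\cite{LST}.

The $\cN=4$ theory with local scaling symmetry was constructed by Liatsos
\cite{L}. It involves a third tensor $\theta_{\alpha M}$. In \cite{L}, the
quadratic constraints were reduced, for null $\theta$, to four eigenvalue
equations and ten polynomial equations for a set of auxiliary tensors $\zeta$.
The solution $\zeta=0$ was given, together with two examples for $n=0$, and a
branch with non-null $\theta$ was noted. The polynomial system was left
unsolved, and the search for vacua was posed as an open problem.

The trombone was long associated with de Sitter solutions \cite{LST}. More
recently, supersymmetric anti-de Sitter (AdS) vacua have been found in
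particular trombone gaugings of maximal supergravity, in five \cite{V} and
four \cite{PV1,PV2} dimensions, where they describe wrapped M5-branes. For the
Lagrangian gaugings of the $\cN=4$ theory, the fully supersymmetric AdS vacua
were classified in \cite{LT}. We know of no corresponding result for
$\theta\neq0$.

This paper has two aims. The first is to carry the solution of the quadratic
constraints further. When $\theta_{\alpha M}$, viewed as a $2\times(n+6)$
matrix, has rank one, we recast the system of \cite{L} in terms of metric Lie
algebras. When it has rank two, we reduce the constraints to a representation
of $\mathfrak{sl}(2,\R)$ with a prescribed Casimir, or to three commuting
matrices, and list the representations. The second and principal aim is to
find every AdS vacuum with $\cN\geq2$ supersymmetry, for all $n$ and all
gaugings with $\theta\neq0$. No ansatz for the gauge group or for the residual
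symmetry is made. As in \cite{DGR,DI,LT}, we use the homogeneity of the scalar
manifold to solve for the embedding tensor at a fixed point of that manifold.

Section \ref{sec:ingr} collects the equations to be solved. In section
\ref{sec:gaug} we present the gaugings, and in section \ref{sec:vac} the
vacua. The proofs are given in the appendices. Appendix \ref{app:quad} treats
the quadratic constraints, appendix \ref{app:kse} reduces the Killing spinor
equations to conditions on an orthonormal frame, and appendix \ref{app:frame}
solves these conditions.

\section{The Ingredients of the Gauged Theory}
\label{sec:ingr}

\subsection{Quadratic Constraints}

Let $V=\R^{6,n}$, with scalar product $v\cdot w=\eta_{MN}v^Mw^N$. Its six
negative directions will be called timelike. We identify forms and
multivectors by means of $\eta$, and write $\iota_v$ for contraction on the
first index. A two-form is also a skew operator, with
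$(x\wedge y)v=x\,(y\cdot v)-y\,(x\cdot v)$, and acts on any form by
\begin{equation}
(x\wedge y)\cdot T=x\wedge\iota_yT-y\wedge\iota_xT\,.
\end{equation}
The embedding tensor consists of $f_\alpha\in\Lambda^3V$ and
$\xi_\alpha,\theta_\alpha\in V$, where $\alpha=\pm$ and
$\epsilon^{+-}=\epsilon_{+-}=1$. We assume throughout that $\theta\neq0$, and
define
\begin{equation}
p_\alpha=\tfrac12(\xi_\alpha+\theta_\alpha),\qquad
q_\alpha=\tfrac12(\xi_\alpha-\theta_\alpha),\qquad
A_{v,\alpha}=\iota_vf_\alpha+v\wedge p_\alpha\,.
\end{equation}
The gauge generators, equation (3.20) of \cite{L}, then read
\begin{equation}
X_{M\alpha N\beta}{}^{P\gamma}v^Mw^N=\delta^\gamma_\beta(A_{v,\alpha}w)^P
+\big[\big((q_\alpha-\theta_\alpha)\cdot v\big)\delta^\gamma_\beta
-2(q_\beta\cdot v)\delta^\gamma_\alpha\big]w^P .
\end{equation}
The quadratic constraints, equations (3.23) and (3.24) of \cite{L}, require
these generators to annihilate $f$, $\xi$ and $\theta$. All three tensors have
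the same scaling weight, so the constraints are
\begin{equation}
\label{master}
A_{v,\alpha}\cdot T_\beta=\big((q_\alpha-\theta_\alpha)\cdot v\big)T_\beta
-2(q_\beta\cdot v)\,T_\alpha\,,\qquad T=p,\,q,\,f,\quad v\in V .
\end{equation}

\subsection{Killing Spinor Equations}

A vacuum is a solution with constant scalars, a maximally symmetric metric,
and all other fields zero. The scalars determine the complex doublet
${\cal V}^\alpha$ and an orthogonal splitting $V=V_{\rm t}\oplus V_{\rm s}$
into timelike and spacelike subspaces, with orthonormal bases labelled by $m$
and $\ua$. We denote by $F,P,Q,\vartheta$ the contractions of
$f_\alpha,p_\alpha,q_\alpha,\theta_\alpha$ with ${\cal V}^\alpha$, and by
$F_\ua$ the contraction of $F$ with a basis vector of $V_{\rm s}$.

The matrices $\Gamma_m{}^{ij}$ of \cite{DLNT,L} and their conjugates define
\begin{equation}
\gamma_m=2\begin{pmatrix}0&\Gamma_m\\ \bar\Gamma_m&0\end{pmatrix},\qquad
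\{\gamma_m,\gamma_n\}=-2\delta_{mn}\,,
\end{equation}
which act on $\mathbf 4\oplus\bar{\mathbf 4}$. For a $k$-form we put
$\slashed T=\frac1{k!}T^{m_1\dots m_k}\gamma_{m_1\dots m_k}$, keeping only the
components along $V_{\rm t}$. The fermion shift tensors of section 4 of
\cite{L} are the appropriate blocks of
\begin{equation}
\bar A_1=\tfrac34\slashed F,\qquad
A_2=\tfrac34(\slashed F+\slashed P+\slashed Q),\qquad
A_{2\ua}=\tfrac12\slashed F_\ua-\tfrac14(P+Q)_\ua\,,
\end{equation}
together with $B=\frac12\slashed\vartheta$ and $B_\ua=\vartheta_\ua$. In a
vacuum, the gravitino variation vanishes if
$\nabla_\nu\epsilon_i=gS_{ij}\gamma_\nu\epsilon^j$, where
$S=\frac14(\slashed F-2\slashed\vartheta)$ and $g$ is the gauge coupling.

The space of Killing spinors is invariant under the isometries. By Lorentz
invariance, its values at a point form the product of the Weyl spinors with a
complex subspace $\cK\subset\mathbf4$. Invariance under the remaining
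isometries gives $S\cK\subset\bar\cK$, and integrability gives
$\bar SS=\mu^2$ on $\cK$, where
\begin{equation}
\label{Lambda}
R_{\nu\rho}=\Lambda g_{\nu\rho}\,,\qquad \Lambda=-12g^2\mu^2 .
\end{equation}
For AdS we take $\mu>0$. The map $\epsilon\mapsto\overline{S\epsilon}/\mu$ is
then a real structure on $\cK$. Including the dilatino and gaugino variations,
the number $\cN$ of unbroken supersymmetries is therefore the real dimension
of the space of solutions $\epsilon\in\mathbf4$ of
\begin{equation}
\label{kse}
(\slashed F+2\slashed Q)\bar\epsilon=0\,,\qquad
(\slashed F_\ua-P_\ua)\epsilon=0\,,\qquad
(\slashed F-2\slashed\vartheta)\epsilon=4\mu\,\bar\epsilon\,.
\end{equation}

Conversely, a non-zero solution of \eqref{kse} defines a vacuum. Indeed, it is
shown in section 5.2 of \cite{L} that in such a background the supersymmetry
variations of the fermionic field equations are ${\cal E}\epsilon_i$,
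${\cal E}_{\ua ij}\epsilon^j$ and
$-\frac12{\cal E}_{\rho\nu}\gamma^\rho\epsilon_i$. Here the ${\cal E}$'s are
the scalar and Einstein equations, and the vector equations hold trivially.
These variations vanish for a Killing spinor. A non-zero self-dual matrix
${\cal E}_{\ua ij}$ is invertible, so all the field equations follow.

\section{Solution to the Quadratic Constraints}
\label{sec:gaug}

A three-form $\phi$ on a space with a non-degenerate scalar product defines a
bracket by $[v,w]\cdot x=\phi(v,w,x)$. If the Jacobi identity holds, we call
the space a metric Lie algebra. For a skew operator $D$, the condition
$D\cdot\phi=-a\phi$ means that $D-a$ is a derivation of the bracket.

\begin{theorem}
\label{thm1}
Up to $\text{\rm SL}(2,\R)$ transformations, the solutions of \eqref{master}
with $\theta\neq0$ are the following. In classes I, IIa and IIb,
$\theta_+=t$ and $\theta_-=\xi_-=0$.

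\medskip\noindent{\bf Class I.} The vector $t$ is not null, $\xi_+=-t$,
$f_-=0$, and $f_+$ is any metric Lie algebra structure on $t^\perp$.

\medskip\noindent{\bf Class IIa.} The vector $t$ is null and
$\xi_+=(2a-1)t$. Let $k$ be null with $k\cdot t=1$, and let
$W=\{t,k\}^\perp\cong\R^{5,n-1}$. Then
\begin{equation}
\label{IIa}
f_+=t\wedge D+\phi\,,\qquad f_-=t\wedge\omega\,,
\end{equation}
where $(W,\phi)$ is a metric Lie algebra, and $D,\omega\in\Lambda^2W$ obey
\begin{equation}
\label{IIacond}
D\cdot\phi=-a\phi\,,\qquad[D,\omega]=2(a-1)\omega\,,\qquad
\text{\rm im}\,\omega\ \text{is central}.
\end{equation}

\medskip\noindent{\bf Class IIb.} The vectors $t$ and $p=p_+$ span a null
plane. Let $k,\bar p$ be the dual basis of a complementary null plane, and let
$U\cong\R^{4,n-2}$ be orthogonal to both planes. Then
\begin{equation}
f_+=k\wedge t\wedge p+t\wedge p\wedge u+t\wedge D_1+p\wedge D_2+\psi\,,\qquad
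f_-=t\wedge(p\wedge y+\omega_0)\,.
\end{equation}
Here $(U,\psi)$ is a metric Lie algebra, $D_1,D_2\in\Lambda^2U$, $u,y\in U$,
the operator $\omega_0=\frac12\iota_y\psi$ has central image, and
\begin{equation}
\label{IIbcond}
\begin{gathered}
D_1\cdot\psi=0,\qquad D_2\cdot\psi=-\psi,\qquad[D_1,D_2]=-\iota_u\psi,\\
D_2y=3y,\qquad D_2\,\omega_0=\omega_0,\qquad(D_1+2)y=\omega_0u\,.
\end{gathered}
\end{equation}

\medskip\noindent{\bf Class III.} The vectors $\theta_\pm$ span a null plane
and $\xi_\alpha=(2a-1)\theta_\alpha$. There is a complementary null plane,
with dual basis $k^\pm$, such that
\begin{equation}
\label{III}
\begin{aligned}
f_+&=(2-a)\,k^-\wedge\theta_-\wedge\theta_++\theta_+\wedge Y_0+\theta_-\wedge Y_+\,,\\
f_-&=(2-a)\,k^+\wedge\theta_+\wedge\theta_-+\theta_+\wedge Y_--\theta_-\wedge Y_0\,.
\end{aligned}
\end{equation}
The $Y$'s are skew operators on the space $\R^{4,n-2}$ orthogonal to both
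planes, with
\begin{equation}
\label{Y}
[Y_0,Y_\pm]=\pm2(1-a)Y_\pm\,,\quad[Y_+,Y_-]=4(1-a)Y_0\,,\quad
Y_0^2+\tfrac12\{Y_+,Y_-\}=a(2-a)\,.
\end{equation}
For $a=1$, solutions exist precisely for even $n\geq2$. For $a\neq1$, one has
$a=1\pm1/d$, and $\R^{4,n-2}$ is a sum of $d$-dimensional irreducible
representations of $\mathfrak{sl}(2,\R)$. The possibilities are
\begin{center}
\begin{tabular}{c|ccccccc}
$d$&$1$&$2$&$3$&$4$&$5$&$7$&$9$\\ \hline
$n$&any $n\geq2$&$6$&$4,\,7,\,10$&$6$&$8$&$5$&$7$
\end{tabular}
\end{center}
and each choice of $d$, $n$ and sign gives a single $\text{\rm O}(6,n)$ orbit.
\end{theorem}

The proof is in appendix \ref{app:quad}. Class III consists of the three
series $a=0,1,2$ and of sixteen sporadic gaugings with $d>1$. It corresponds
to $\zeta_{-\hat m}\neq0$ in \cite{L}. The case $d=2$ resembles the $\cN=8$
example of \cite{LST}, whose gauge algebra contains doublets of
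$\mathfrak{so}(2,1)$. Class I is the non-null branch noted in appendix B of
\cite{L}, and the only class available for $n=0$. A five-dimensional Lie
algebra with a definite invariant metric is abelian or $\su(2)\oplus\R^2$, so
the two examples of \cite{L} exhaust the trombone gaugings of pure
supergravity.

\section{Supersymmetric Anti-de Sitter Vacua}
\label{sec:vac}

\subsection{Frame Equations}

In appendix \ref{app:kse} we show that $\cN\leq2$, and that $\cN=2$ requires
class IIa. Using duality and a rescaling of $g$, we can then take
\begin{equation}
\label{point}
({\cal V}^+,{\cal V}^-)=(1,i)\,,\qquad
V_{\rm t}=\text{span}\big(\tfrac12t-k,\,u_1,u_2,e_1,e_2,e_3\big)\,.
\end{equation}
The vectors $u_1,u_2,e_1,e_2,e_3\in W$ are orthonormal and timelike. The basis
in \eqref{point} has the orientation fixed by the matrices $\gamma_m$ in
appendix \ref{app:kse}, and the normalization is $B^\ua\bar B_\ua=1$. Given
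\eqref{IIacond}, equations \eqref{kse} have two solutions if and only if this
frame can be chosen so that, for $l=1,2$,
\begin{gather}
\label{F1}
\omega e_1=(D-a)e_3,\qquad\omega e_3=-(D-a)e_1,\qquad
\omega e_2=-2\mu e_1,\qquad\omega u_l=0,\\
\label{F2}
[e_3,u_1]=4\mu u_2,\qquad[e_3,u_2]=-4\mu u_1,\qquad[e_3,e_2]=0,\\
\label{F3}
[e_2,u_1]=(2-a-D)u_2,\qquad[e_2,u_2]=-(2-a-D)u_1,\\
\label{F4}
[u_1,u_2]=2\mu e_3+(2-a-D)e_2\,.
\end{gather}

\subsection{The Three Families}

Let $\fk$ be a Lie algebra with basis $T_A$, represented by skew operators on
a Euclidean space $\fm$. The double extension \cite{MR} is the metric Lie
algebra $\mathfrak d(\fk,\fm)=\fk\oplus\fm\oplus\fk^*$, with
$T_A\cdot T^B=\delta_A^B$. In it, $\fk$ acts on each summand in the natural
way, $[v,v']=(v'\cdot T_Av)T^A$ for $v,v'\in\fm$, and $\fk^*$ commutes with
$\fm\oplus\fk^*$. We take $\fk=\su(2)$, with $[T_1,T_2]=T_3$ and cyclic
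permutations, or $\fk=\mathfrak u(2)$, with an additional central generator
$T_0$. For any skew operator $E$ on $\fm$ that commutes with $\fk$, we put
\begin{equation}
\label{Da}
D_a=a\ \text{ on }\fk\,,\qquad D_a=E\ \text{ on }\fm\,,\qquad
D_a=-a\ \text{ on }\fk^* .
\end{equation}

\begin{theorem}
\label{thm2}
A gauging with $\theta\neq0$ and with a supersymmetric AdS vacuum exists if
and only if $n\geq2$. No such vacuum preserves more than $\cN=2$
supersymmetry. Up to duality and rescaling of $g$, the $\cN=2$ vacua are
exactly the points \eqref{point} of the following class IIa gaugings. In each
case, the summands of $W$ are orthogonal, and all but the last are central.

\medskip\noindent{\bf Family A} ($a=0$, $\xi=-\theta$, $n\geq2$). Here
$W=\R e_1\oplus\text{\rm span}(c,c^*)\oplus\fg$, with $c,c^*$ null and
$c\cdot c^*=1$. The metric Lie algebra $\fg$ has signature $(3,n-2)$. It
contains a timelike $\su(2)$ with orthonormal basis $u_1,u_2,u_3$ and
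$[u_1,u_2]=g_0u_3$. A vector $b\in\fg$ commutes with this $\su(2)$, and
\begin{equation}
|b|<1\,,\qquad g_0=\sqrt{\frac8{1-|b|^2}}\,,\qquad
\mu^2=\frac{1+|b|^2}{2(1-|b|^2)}\,.
\end{equation}
We have $\omega=e_1\wedge c$, $De_1=0$, $Dc=-2c$ and $Dc^*=2c^*$. On $\fg$,
$D$ is any skew derivation that annihilates $\su(2)$ and $b$. With
$r=\sqrt{1+|b|^2}\,u_3+b$,
\begin{equation}
e_2=\tfrac12g_0u_3-\mu r-2\mu c^*+\tfrac14\mu c\,,\qquad e_3=r-\tfrac12c\,.
\end{equation}

\medskip\noindent{\bf Family B} ($a=2/3$, $\xi=\theta/3$, $n=5+\dim\fm$). Here
$W=\R e_1\oplus\mathfrak d(\mathfrak u(2),\fm)$ for any $\fm$. We have
$\omega=\frac23e_1\wedge T^0$, $De_1=0$, and $D=D_{2/3}$ on the last summand.
Then $\mu=1/3$ and
\begin{equation}
\begin{gathered}
u_l=\gamma T_l-\frac{T^l}{2\gamma}\,,\qquad\gamma^2=\tfrac43\,,\\
e_2=-T_0+\tfrac23T_3+\tfrac16T^0-\tfrac12T^3,\qquad
e_3=T_0+\tfrac43T_3-\tfrac12T^0 .
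\end{gathered}
\end{equation}

\medskip\noindent{\bf Family C} ($a=1$, $\xi=\theta$, $n=4+\dim\fm$). Here
$W=\R e_1\oplus\R c\oplus\mathfrak d(\su(2),\fm)$ for any $\fm$, with
$c\cdot c=-1$. We have $De_1=Dc=0$, and $D=D_1$ of \eqref{Da} on the last
summand. Moreover, $\omega=e_1\wedge c+\omega_\fm$, where $\omega_\fm$ is any
two-form on the $\su(2)$ singlets of $\fm$ that commutes with $E$. Then
$\mu=1/2$ and
\begin{equation}
u_l=\gamma T_l-\frac{T^l}{2\gamma}\,,\qquad\gamma^2=2\,,\qquad
e_2=c-\tfrac12T^3,\qquad e_3=2T_3-c\,.
\end{equation}
\end{theorem}

Substitution shows that these data satisfy \eqref{IIacond} and
\eqref{F1}--\eqref{F4}. For example, in family B we have
\begin{equation}
[e_2,u_1]=\tfrac23\gamma T_2-\Big(\frac1{3\gamma}+\frac\gamma2\Big)T^2,\qquad
(\tfrac43-D)u_2=\tfrac23\gamma T_2-\frac1\gamma T^2 ,
\end{equation}
which agree for $\gamma^2=4/3$, while both sides of \eqref{F4} equal
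$\frac43T_3-T^3$. Family A with $\fg=\su(2)\oplus\R^{n-2}$ provides a vacuum
for every $n\geq2$. The absence of supersymmetric AdS vacua for $n\leq1$ is
proved in appendix \ref{app:kse}, and the completeness of the list in appendix
\ref{app:frame}.

\subsection{Cosmological Constant}

Restoring the normalization, equation \eqref{Lambda} gives
\begin{equation}
\frac{\Lambda}{g^2B^\ua\bar B_\ua}=
-6\,\frac{1+|b|^2}{1-|b|^2}\quad(\text{A})\,,\qquad
-\frac43\quad(\text{B})\,,\qquad-3\quad(\text{C})\,.
\end{equation}
These values can be checked against the Einstein equations of \cite{L},
according to which
\begin{equation}
\label{cosm}
\Lambda/g^2=-\tfrac13|A_1|^2+\tfrac19|A_2|^2+\tfrac12|A_{2\ua}|^2
-\tfrac16A_2^{ij}\bar B_{ij}+\tfrac32|B|^2-\tfrac18B^\ua\bar B_\ua\,.
\end{equation}
In all three families, $|B|^2=B^\ua\bar B_\ua=1$,
$A_2^{ij}\bar B_{ij}=\frac32(2a-1)$, and
\begin{equation}
\begin{gathered}
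|A_1|^2=9(10\mu^2+1)\,,\qquad
|A_2|^2=18\mu^2+9(1-a)^2+\tfrac94(2a-1)^2,\\
|A_{2\ua}|^2=32\mu^2+8a-5a^2+\tfrac14(2a-1)^2 .
\end{gathered}
\end{equation}
The right-hand side of \eqref{cosm} is then $-12\mu^2$, as required.

\section{Conclusions and Outlook}

We have sorted the trombone gaugings of $D=4$, $\cN=4$ supergravity into four
classes and determined all their AdS vacua with extended supersymmetry. The
trombone excludes $\cN=3$ and $\cN=4$, and $\cN=2$ fixes the ratio of $\xi$ to
$\theta$ to one of three values. All these vacua have $\phi\neq0$ and
$\omega\neq0$, so none belongs to the solution $\zeta=0$ of \cite{L}.

Theorem \ref{thm1} does not list the metric Lie algebras that enter the rank
one classes, nor the commuting operators of class III with $a=1$. The vacua
with exactly $\cN=1$ supersymmetry also remain to be classified for $n\geq2$.

It would be interesting to find the higher-dimensional origin of the three
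families. The data of family A suggest the $\text{AdS}_4\times H^2$ solutions
of F(4) supergravity \cite{R,K}, with $H^2$ regarded as a non-unimodular group
and $b$ as a flavour flux. Family C has the algebra
$\mathfrak{so}(2)\oplus\mathfrak{iso}(3)$ familiar from wrapped M5-branes
\cite{CGR}. We expect one of its members to be a subsector of the $\cN=2$
vacuum of \cite{PV1}, which uplifts to the $\text{AdS}_4\times H^3$ solution
of \cite{GKW}. We have not proved either identification. For family B we know
of no counterpart in the literature.

\appendix

\section{Solution of the Quadratic Constraints}
\label{app:quad}

Equation \eqref{master} for $T=\theta$ is an identity between two-index
tensors. Its symmetric part equates $(p_\alpha\cdot\theta_\beta)\eta$ to a
tensor of rank at most four, so both vanish. With $\odot$ the symmetrized
product, the equation is thus equivalent to
\begin{equation}
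\label{theta}
p_\alpha\cdot\theta_\beta=0\,,\qquad q_+\odot\theta_-=q_-\odot\theta_+\,,\qquad
\iota_{\theta_\beta}f_\alpha=(\theta_\beta-q_\beta)\wedge\theta_\alpha\,.
\end{equation}
Next, take $T=f$ and antisymmetrize over $v$ and the three form indices. The
terms quadratic in $f$ become symmetric in $\alpha,\beta$. The part
antisymmetric in $\alpha,\beta$ is
$\epsilon^{\alpha\beta}(3p_\alpha-3q_\alpha+\theta_\alpha)\wedge f_\beta=0$,
that is,
\begin{equation}
\label{wedge}
\theta_+\wedge f_-=\theta_-\wedge f_+\,.
\end{equation}

\subsection{Rank One}

Choose $\theta_-=0$. Then \eqref{theta} gives $q_-=p_-=0$. We write $t,p,q,f$
for the $+$ components, $h=f_-$, and $A_v=A_{v,+}$. Equation \eqref{wedge} and
the equations for $T=p,q$ become
\begin{equation}
\label{r1a}
p\cdot p=p\cdot t=0,\qquad\iota_tf=t\wedge p,\qquad
\iota_pf=\iota_th=\iota_ph=t\wedge h=0\,.
\end{equation}
Those for $T=f$ are
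\begin{equation}
\label{r1b}
\begin{aligned}
A_v\cdot f&=-(p\cdot v)f, & A_v\cdot h&=\big((p-2t)\cdot v\big)h,\\
(\iota_vh)\cdot f&=-2(q\cdot v)h, & (\iota_vh)\cdot h&=0\,.
\end{aligned}
\end{equation}
If $t\cdot t\neq0$, then $\iota_t\iota_tf=0$ gives $p=0$, and
$\iota_th=t\wedge h=0$ gives $h=0$. What remains is the Jacobi identity on
$t^\perp$. This is class I.

If $t$ is null, choose any null $k$ with $k\cdot t=1$, and let
$W=\{t,k\}^\perp$. The general solution of \eqref{r1a} is
\begin{equation}
\label{null}
p=at+z\,,\qquad f=k\wedge t\wedge z+t\wedge D+\phi\,,\qquad h=t\wedge\omega\,,
\end{equation}
where $z,D,\phi,\omega$ are tensors on $W$ with $z\cdot z=0$,
$\iota_z\phi=0$, $Dz=-az$ and $\omega z=0$. For $v\in W$, put
$B_v=\iota_v\phi+v\wedge z$. Then
\begin{equation}
A_t=2t\wedge z,\qquad A_k=D+a\,k\wedge t,\qquad
A_v=(z\cdot v)\,k\wedge t+B_v+t\wedge(D-a)v\,,
\end{equation}
while $\iota_kh=\omega$ and $\iota_vh=t\wedge\omega v$. Equations \eqref{r1b}
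are trivial along $t$. Along $k$ and along $W$ they give, respectively,
\begin{gather}
\label{alongk}
D\cdot\phi=-a\phi,\qquad[D,\omega]=2(a-1)\omega,\qquad\omega\cdot\phi=0,\\
\label{alongW}
B_v\cdot\phi=-(z\cdot v)\phi,\qquad B_{\omega v}=-2(z\cdot v)\omega,\qquad
[B_v,\omega]=2(z\cdot v)\omega\,.
\end{gather}
They also give $[D,B_v]=B_{(D-a)v}$, which follows from $D\cdot\phi=-a\phi$
and $Dz=-az$.

For $z=0$, the first two equations in \eqref{alongW} are the Jacobi identity
and the centrality of $\text{im}\,\omega$. Centrality implies the last
equation of each line. This is class IIa.

For $z\neq0$, choose $k$ orthogonal to $p$, so that $a=0$ and $z=p$. Split
$W=\R p\oplus U\oplus\R\bar p$. Then
\begin{equation}
\phi=p\wedge D_2+\psi\,,\qquad D=p\wedge u+D_1\,,\qquad
\omega=p\wedge y+\omega_0\,,
\end{equation}
with all new tensors on $U$. We have $B_p=0$,
$B_{\bar p}=D_2+\bar p\wedge p$, and $B_v=\iota_v\psi+p\wedge(D_2-1)v$ for
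$v\in U$. The first equation in \eqref{alongW} gives $D_2\cdot\psi=-\psi$ and
the Jacobi identity for $\psi$. The second gives $D_2y=3y$ and
$\iota_y\psi=2\omega_0$ for $v=\bar p$. For $v\in U$, it gives
$D_2\omega_0=\omega_0$ and the centrality of $\text{im}\,\omega_0$. These
imply $[D_2,\omega_0]=2\omega_0$ and $\omega_0D_2=-\omega_0$, from which the
last equation of each line follows.

Finally, $D\cdot\phi=0$ gives $D_1\cdot\psi=0$ and
$[D_1,D_2]=-\iota_u\psi$. The equation $[D,\omega]=-2\omega$ gives
$(D_1+2)y=\omega_0u$ and $[D_1,\omega_0]=-2\omega_0$, and the latter follows
from the former because $\omega_0u$ is central. This is class IIb.

\subsection{Rank Two}

By unique factorization of quadratic polynomials, \eqref{theta} gives
$q_\alpha=(a-1)\theta_\alpha$ and $p_\alpha=a\theta_\alpha$ for some $a$.
Hence
$\iota_{\theta_\beta}f_\alpha=(2-a)\theta_\beta\wedge\theta_\alpha$. The plane
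spanned by $\theta_\pm$ is null. For $a\neq0$ this follows from
$p_\alpha\cdot\theta_\beta=0$, and for $a=0$ from
$\iota_{\theta_\beta}\iota_{\theta_\beta}f_\alpha=0$ (no sum).

Choose any complementary null plane with dual basis $k^\alpha$, and let $U$ be
orthogonal to both planes. Equations \eqref{theta} and \eqref{wedge} are
solved by
\begin{equation}
\label{r2}
f_\alpha=(2-a)\,k^\beta\wedge\theta_\beta\wedge\theta_\alpha
+\theta_\beta\wedge\Omega_\alpha{}^\beta+\theta_+\wedge\theta_-\wedge w_\alpha\,,
\qquad\Omega_\alpha{}^\alpha=0\,,
\end{equation}
with $\Omega_\alpha{}^\beta\in\Lambda^2U$ and $w_\alpha\in U$. It remains to
impose \eqref{master} on $f$. We have $(\theta_+\wedge\theta_-)\cdot f_\beta=0$
and, for $y^\delta\in U$,
\begin{equation}
\label{shift}
(\theta_\delta\wedge y^\delta)\cdot f_\beta=\theta_+\wedge\theta_-\wedge
\epsilon_{\delta\rho}\big(\Omega_\beta{}^\rho-(2-a)\delta_\beta^\rho\big)y^\delta .
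\end{equation}
Modulo $\theta_+\wedge\theta_-$, the generators are
$A_{\theta_\gamma,\alpha}=0$ and
\begin{align}
A_{v,\alpha}&=\theta_\delta\wedge(\Omega_\alpha{}^\delta-a\delta_\alpha^\delta)v\,,
\qquad v\in U,\\
A_{k^\gamma,\alpha}&=2(a-1)\,k^\gamma\wedge\theta_\alpha
+(2-a)\delta^\gamma_\alpha\,k^\beta\wedge\theta_\beta+\Omega_\alpha{}^\gamma
+\epsilon^{\gamma\delta}\theta_\delta\wedge w_\alpha\,.
\end{align}
The constraint for $v\in U$ is therefore
\begin{equation}
\label{r2a}
\epsilon_{\delta\rho}\big(\Omega_\beta{}^\rho-(2-a)\delta_\beta^\rho\big)
\big(\Omega_\alpha{}^\delta-a\delta_\alpha^\delta\big)=0\,.
\end{equation}
For $v=k^\gamma$, the components along $\theta_\delta\wedge\Lambda^2U$ and
$\theta_+\wedge\theta_-\wedge U$ give
\begin{equation}
\label{r2b}
[\Omega_\alpha{}^\gamma,\Omega_\beta{}^\delta]
=2(a-1)\big(\delta^\delta_\alpha\Omega_\beta{}^\gamma
-\delta^\gamma_\beta\Omega_\alpha{}^\delta\big)\,,\qquad
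\Omega_\alpha{}^\beta w_\beta=-aw_\alpha\,.
\end{equation}
By \eqref{shift} and the last equation, $\exp(\theta_\delta\wedge y^\delta)$
with $y^\delta=\frac12\epsilon^{\delta\gamma}w_\gamma$ removes $w_\alpha$ and
changes nothing else. With $Y_0=\Omega_+{}^+$ and $Y_\pm=\Omega_\pm{}^\mp$,
the remaining equations in \eqref{r2a} and \eqref{r2b} are \eqref{Y}.

For $a=1$, the $Y$'s commute. Their joint eigenvalues are non-zero and come in
opposite pairs, so $n$ is even. For even $n$, a solution is $Y_0=0$ with
$Y_+=-Y_-$ an orthogonal complex structure.

For $a\neq1$, the $Y$'s represent $\mathfrak{sl}(2,\R)$. On an irreducible
summand of dimension $d$, the Casimir in \eqref{Y} equals $(1-a)^2(d^2-1)$.
Hence $(1-a)^2d^2=1$ for every summand. For odd $d$, the space $U$ is an
orthogonal sum of blocks of signature $(\frac{d\pm1}2,\frac{d\mp1}2)$. For
even $d$, the irreducible representation is symplectic, and $U$ is a sum of
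blocks of signature $(d,d)$. The numbers of blocks determine the
representation up to isometry. Requiring exactly four timelike directions
gives the table. This proves Theorem \ref{thm1}.

\section{Reduction of the Killing Spinor Equations}
\label{app:kse}

\subsection{Rank Two}

We show that class III has no AdS vacuum with $\cN\geq2$. Choose orthonormal
$e_j\in V_{\rm t}$ and $e'_j\in V_{\rm s}$, $j=1,2$, such that the vectors
$n_j=e_j+e'_j$ span the same plane as $\theta_\pm$. Using the complementary
plane spanned by $e'_j-e_j$ in \eqref{r2}, we have $\vartheta=\vartheta^jn_j$
and
\begin{equation}
F=(2-a)\,e'_j\wedge e_j\wedge\vartheta+n_j\wedge\Omega^j+n_1\wedge n_2\wedge w\,,
\end{equation}
with complex $\Omega^j$ and $w$. The gaugino equations along $e'_j$ are
\begin{equation}
\label{gj}
\big[(2-a)\gamma_{jl}\vartheta^l-a\vartheta^j+\slashed\Omega^j
+\epsilon_{jl}\gamma_l\slashed w\big]\epsilon=0\,,\qquad\epsilon\in\cK\,.
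\end{equation}
Multiplying by $\gamma_j$ and summing gives
$4S\epsilon=-\gamma_{12}\slashed w\epsilon$. Thus $\slashed w$ is injective on
$\cK$.

Write $\epsilon=\epsilon'+\epsilon''$, with $\gamma_{12}=i$ and $-i$
respectively, and let $X^+=X^1+iX^2$ for any pair $X^j$. The matrix
$\gamma^+$ annihilates the $-i$ eigenspace and is injective on the $+i$
eigenspace. The $+$ combination of \eqref{gj} is
\begin{equation}
{\cal O}\epsilon'=0\,,\qquad
(\slashed\Omega^+-2\vartheta^+)\epsilon''=i\gamma^+\slashed w\epsilon'\,,\qquad
{\cal O}\equiv\slashed\Omega^++2(1-a)\vartheta^+ .
\end{equation}
Hence $\epsilon''=0$ implies $\epsilon=0$. The other combination shows
likewise that $\epsilon'=0$ implies $\epsilon=0$.

If $\cN\geq2$, both $\epsilon'$ and $\epsilon''$ therefore range over their
full two-dimensional eigenspaces, and ${\cal O}$ vanishes on the first of
these. The $-i$ component of the conjugate dilatino equation is
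\begin{equation}
\tfrac12\gamma^+{\cal O}^\dagger\epsilon'+i\slashed{\bar w}\epsilon''=0\,.
\end{equation}
So $\slashed{\bar w}$ annihilates all spinors of one four-dimensional
chirality. This forces the timelike part of $w$ to vanish, contradicting the
injectivity of $\slashed w$.

\subsection{Rank One}

The subgroup of $\text{SL}(2,\R)$ that preserves $\theta_-=0$ is transitive on
$\text{SL}(2,\R)/\text{SO}(2)$, so we may take $F=f+ih$, with $P=p$, $Q=q$ and
$\vartheta=t$ real. Regard $(\epsilon,\bar\epsilon)$ as a real spinor
$\varepsilon\in\R^8$, and let $J$ be multiplication of $\epsilon$ by $i$. The
$\gamma_m$ are then real antisymmetric matrices that anticommute with $J$.
Equations \eqref{kse} are equivalent to
\begin{equation}
\label{real}
(\slashed hJ-\slashed p)\varepsilon=2\mu\varepsilon,\qquad
(\slashed f-2\slashed t+\slashed hJ)\varepsilon=4\mu\varepsilon,\qquad
(\slashed f_\ua+\slashed h_\ua J-p_\ua)\varepsilon=0\,.
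\end{equation}
In class I, the first equation gives $\mu=0$.

Otherwise, rescale the embedding tensor so that $t=e_0+e_\sharp$, with unit
vectors $e_0\in V_{\rm t}$ and $e_\sharp\in V_{\rm s}$. We use \eqref{null}
with $k=\frac12(e_\sharp-e_0)$, so that $W=W_{\rm t}\oplus W_{\rm s}$. The
matrices $I_1=\gamma_0$, $I_2=J$ and $I_3=I_1I_2$ are quaternion units acting
on $\R^8=\mathbb H^2$. For the five directions of $W_{\rm t}$, the matrices
$\hat\gamma_i=I_3\gamma_i$ commute with the $I_A$. They form an orthonormal
basis of the traceless quaternionic Hermitian matrices. A hat will denote
contraction with the $\hat\gamma_i$. Then
\begin{equation}
\slashed f=-I_1\hat D+I_3\hat\phi,\quad
\slashed hJ=-I_3\hat\omega,\quad
\slashed p=aI_1-I_3\hat z,\quad
\slashed f_\sharp+\slashed h_\sharp J=I_2(\hat z-\hat\omega)-\hat D\,,
\end{equation}
and \eqref{real} becomes, with $\ua$ now running over $W_{\rm s}$,
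\begin{gather}
\label{E1}
(\hat\omega-\hat z)\varepsilon=(2\mu I_3+aI_2)\varepsilon,\qquad
\hat D\varepsilon=-2\mu I_1\varepsilon,\qquad
(\hat\phi-\hat\omega)\varepsilon=-(6\mu I_3+2I_2)\varepsilon,\\
\label{E2}
(\hat\omega_\ua-I_2\hat D_\ua-\hat\phi_\ua-z_\ua)\varepsilon=0\,.
\end{gather}

For $n\leq1$, only class IIa with $n=1$ remains to be excluded. There $W$ is
definite, so $D$ has imaginary eigenvalues. Since $\omega\neq0$ by \eqref{E1},
conditions \eqref{IIacond} give $a=1$ and $\phi=0$. The first and third
equations in \eqref{E1} then contradict each other.

Now let $\varepsilon_1,\varepsilon_2$ be orthonormal solutions. Suppose that
an antisymmetric matrix commuting with the $I_A$ acts on both as the imaginary
quaternion $I$. Then $\varepsilon_1^T[I,I_A]\varepsilon_2=0$ for all $A$.
Applying this to $\hat D$ and to $\hat\phi-\hat\omega$, which give independent
$I$'s, we get $\varepsilon_1^TI_A\varepsilon_2=0$. Orthonormal solutions are
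thus orthonormal over $\mathbb H$, and hence $\cN\leq2$.

For $\cN=2$, take $\varepsilon_{1,2}$ as the basis of $\mathbb H^2$. Let $I_A$
act by left multiplication, and let $\tilde I_A$ denote right multiplication.
We define the frame of $W_{\rm t}$, and with it the orientation, by
\begin{equation}
\hat u_1=\sigma_3,\qquad\hat u_2=\sigma_1,\qquad
\hat e_A=\sigma_3\sigma_1\tilde I_A\,.
\end{equation}
Then $\hat e_1\hat e_2=\tilde I_3$ and cyclically, and
$\hat u_1\hat u_2\hat e_A=-\tilde I_A$.

By \eqref{E1}, $\hat\omega-\hat z$ is antisymmetric, so $\hat z=0$. Since $z$
is null, $z=0$, and the gauging is in class IIa. Comparing the entries of the
$2\times2$ quaternionic matrices in \eqref{E1} and \eqref{E2}, we obtain the
general solution
\begin{align}
D&=-2\mu\,e_2\wedge e_3+x_A\wedge e_A+m_l\wedge u_l+D_{\rm s}\,,\nonumber\\
\omega&=2\mu\,e_1\wedge e_2+a\,e_3\wedge e_1+x_3\wedge e_1-x_1\wedge e_3
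+\omega_{\rm s}\,,\label{comp}\\
\phi&=u_1\wedge u_2\wedge\big(4\mu e_3+(2-a)e_2+x_2\big)
+(m_1\wedge u_2-m_2\wedge u_1)\wedge e_2+\dots\nonumber
\end{align}
Here $x_A,m_l\in W_{\rm s}$ and
$D_{\rm s},\omega_{\rm s}\in\Lambda^2W_{\rm s}$ are arbitrary, and the dots
stand for arbitrary terms with at most one timelike index.

Equations \eqref{F1}--\eqref{F4} are read off from \eqref{comp}. Conversely,
\eqref{F1} makes $e_1$ central, so these equations give the bracket of every
pair of frame vectors. With the antisymmetry of $D$, $\omega$ and $\phi$, they
reproduce \eqref{comp}.

\section{Solution of the Frame Equations}
\label{app:frame}

We now solve \eqref{F1}--\eqref{F4} together with \eqref{IIacond}. We put
$\kappa=2(a-1)$, $\rho=[u_1,u_2]$, $c=\omega e_1$ and $c'=\omega e_3$. The
vectors $e_1,c,c'$ are central. The centre is orthogonal to $[W,W]$, so
$\omega$ annihilates $[W,W]$.

\subsection{Charges and Weights}

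Since $(D-a)e_3=c$ is central, $R=\ad_{e_3}$ commutes with $D$. By \eqref{F2},
it preserves $W_{\rm t}$ and $W_{\rm s}$, so it is diagonalizable with
imaginary eigenvalues. We call vectors in its kernel neutral, and vectors in
its image charged. The neutral space has three timelike directions and
contains the centre.

The space $\cC=\ker(R^2+16\mu^2)$, with complex structure $\ii=R/4\mu$, has
one complex timelike direction. It contains $u\equiv u_1$ and $\ii u=u_2$. All
the other charge sectors are spacelike. Equation \eqref{F3} reads
\begin{equation}
\label{eig}
(D-\ii\,\ad_{e_2})u=(2-a)u\,.
\end{equation}

We also grade $W$ by the real parts of the eigenvalues of $D$, which we call
weights. Two weight spaces are orthogonal unless their weights are opposite.
In a non-degenerate $D$-invariant subspace, the positive weights thus occupy
at most as many dimensions as there are timelike directions. If $v$ has weight
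$s$, then $\ad_v$ shifts weights by $s-a$, while $\omega$ shifts them by
$\kappa$.

On $\cC$, either all weights vanish, or
$\cC=\cC_\lambda\oplus\cC_0\oplus\cC_{-\lambda}$ with $\lambda>0$. In the
second case, $\cC_{\pm\lambda}$ are null complex lines, and
$u=u^++u^0+u^-$ with $u^+\cdot u^-<0$. A non-zero skew complex-linear operator
that raises weights has a kernel lying between $\cC_\lambda$ and
$\cC_\lambda^\perp$. The analogous statement holds for lowering operators.

\begin{lemma}
Let $X_+$ and $X_-$ be commuting skew complex-linear operators on $\cC$ that
raise and lower weights, respectively. Suppose that $(D-\ii X)u=\Delta u$,
with $X=X_++X_-$ and $\Delta>0$. Then one of $X_\pm$ vanishes, and $X$ has a
non-zero component whose shift is at least $\Delta$ in absolute value.
\end{lemma}

\begin{proof}
If $X_+\neq0$, then $X_-$ preserves the radical $\cC_\lambda$ of $\ker X_+$.
As it lowers weights, it annihilates $\cC_\lambda$, so $X_-=0$. Thus
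$D-\ii X$ is triangular, and $\Delta=\lambda$. Since $u\cdot Du=0$, we have
$X\neq0$, and every possible shift has size $\lambda$ or $2\lambda$.
\end{proof}

\subsection{The Values of $a$}

We evaluate $e_3\cdot[D,\omega]e_1=\kappa\,e_3\cdot\omega e_1$ using
\eqref{F1}, and then $\text{tr}\,\omega^2$ and the spacelike part of
$\omega\rho=0$ using \eqref{comp}. This gives
\begin{equation}
\label{ids}
c\cdot c+c'\cdot c'=2a-4a^2,\qquad
\text{tr}\,\omega^2=2a(2-3a)+\text{tr}\,\omega_{\rm s}^2,\qquad
\omega_{\rm s}x_2=-4\mu x_1\,,
\end{equation}
where $\text{tr}\,\omega_{\rm s}^2\leq0$ and $c'=ae_1+x_1$. Moreover, by
\eqref{F1} the vector $Z=e_3+ie_1$ satisfies $(D+i\omega)Z=aZ$.

If $a=1$, then $\omega Z=c'+ic$ is also an eigenvector of the skew operator
$D+i\omega$ with eigenvalue $1$, and so it is null. Hence
$c\cdot c=c'\cdot c'=-1$ and $x_1=0$.

If $a\neq1$, then $\omega$ is nilpotent, and \eqref{ids} gives
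$0\leq a\leq2/3$. At both endpoints, $\omega_{\rm s}=0$ and $x_1=0$. The
vector $y=e^{i\omega/\kappa}Z$ satisfies $Dy=ay$, and
\begin{equation}
-2=Z\cdot\bar Z=y\cdot e^{2i\omega/\kappa}\bar y\,.
\end{equation}
So $y\cdot\omega^j\bar y\neq0$ for some integer $j\geq0$. This requires
$2a+j\kappa=0$, or $a=j/(j+1)$. Hence $a=0$, $1/2$ or $2/3$.

Suppose that $a=1/2$, so that $j=1$, and write $y=r+is$. Then
$r\cdot\omega s\neq0$ and $\ad_r=R$. Since $e_1\in\text{im}\,\omega$, we also
have $s=\omega v$ for a neutral $v$ of weight $3/2$. The vectors $v,r,s$ are
independent, so they span the neutral space of positive weight. The neutral
space of negative weight is then spanned by the central vectors
$\omega r,\omega s,\omega^2r$.

The component of $e_1$ of weight $-1/2$ is $\omega r$. Therefore
$\omega e_2=-2\mu e_1$ gives $e_2=\beta v-2\mu r+w$ modulo the centre, with
$w$ neutral of weight zero. There is no neutral vector of weight $1$, so
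$[v,w]=0$. By \eqref{eig}, the lemma applies to $X=\beta\,\ad_v+\ad_w$, with
$\Delta=3/2+8\mu^2$. The shifts are $1$ and $-1/2$, which is a contradiction.

In the remaining cases $a=0,\,2/3,\,1$, we have $x_1=0$, and consequently
\begin{equation}
\label{common}
\begin{gathered}
\omega=e_1\wedge c+\omega_{\rm s},\qquad De_1=0,\qquad Dc=\kappa c,\\
c\cdot c=a(2-3a),\qquad c\cdot e_1=0,\qquad c\cdot e_2=-2\mu,\qquad
c\cdot e_3=a\,.
\end{gathered}
\end{equation}
The vector $r=e_3+c/(2-a)$ satisfies $Dr=ar$ and $\ad_r=R$.

\subsection{The Case $a=0$}

Here $r\cdot r=-1$, $r\cdot c=0$ and $Dc=-2c$. The neutral space is
$\R e_1\oplus\R r\oplus\text{span}(c,c^*)\oplus\mathfrak h$, where
$Dc^*=2c^*$, $c\cdot c^*=1$, and $\mathfrak h$ is spacelike. By \eqref{common}
and $e_2\cdot e_3=0$,
\begin{equation}
\label{e2A}
e_2=-2\mu c^*+\mu r+w+\beta c\,,\qquad w\in\mathfrak h\,.
\end{equation}

We first show that $N=\ad_{c^*}$ vanishes. Since $c$ is central,
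$c^*\notin[W,W]$. As $N$ has shift $2$, it can then act only on $\cC$. Suppose
that $N\neq0$. Then $\lambda=1$ or $2$, and $N^\lambda$ maps $\cC_{-\lambda}$
onto $\cC_\lambda$.

A neutral $h$ of weight zero acts on $\cC_\lambda$ by a complex number $\chi$,
and on $\cC_{-\lambda}$ by $-\bar\chi$. It commutes with $N$, so $\chi$ is
imaginary. We write $\chi=\ii\,\ell\cdot h$, which defines a neutral vector
$\ell$ of weight zero. We have $\ell\cdot e_3=4\mu$. Also $D\ell=0$, because
$\ad_{Dh}=[D,\ad_h]$ vanishes on $\cC_\lambda$. The lowest component of
\eqref{eig} gives $\ell\cdot e_2=2+\lambda$, so \eqref{F4} implies
\begin{equation}
\label{pos}
\ell\cdot\rho=8\mu^2+4+2\lambda>0\,.
\end{equation}

We now compute $\ell\cdot\rho$ in a second way. Since
$[\cC_\lambda,\cC_\lambda]=0$, the Jacobi identity for two vectors of
$\cC_\lambda$ and two of $\cC_{-\lambda}$ reads
\begin{equation}
\sum_h(h\cdot h)\,\det\big(\ad_h|_{\cC_\lambda}\big)=0\,.
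\end{equation}
The determinant is the real one, and the sum runs over an orthonormal basis of
the weight zero space adapted to the charges. The neutral terms add up to
$\ell\cdot\ell$. A charged $h$ is spacelike and acts antilinearly on
$\cC_\lambda$, so its determinant is not positive. Hence $\ell\cdot\ell\geq0$.

By charge and weight, $[\cC_0,\cC_\lambda]=0$ and
$[\cC_0,\cC_{-\lambda}]\subset\R c$. Thus $[u^+,\ii u^-]$ commutes with
$\cC_0$, and so does its neutral part $(u^+\cdot u^-)\ell$. It follows that
\begin{equation}
\ell\cdot\rho=u_2\cdot[\ell,u_1]=2(\ell\cdot\ell)\,u^+\cdot u^-\leq0\,,
\end{equation}
which contradicts \eqref{pos}. So $c^*$ is central.

Now $c^*\cdot\rho=0$ gives $\beta=\mu/4$, and $e_2\cdot e_2=-1$ gives
$|w|^2=2\mu^2-1$. Contracting $D\rho=[Du_1,u_2]+[u_1,Du_2]$ with $e_2$, and
using \eqref{F3} and \eqref{F4}, we obtain
\begin{equation}
De_2\cdot De_2-4\mu^2=-|m_1|^2-|m_2|^2 .
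\end{equation}
By \eqref{e2A}, the left-hand side equals $|Dw|^2$. Hence $Dw=0$ and
$Du_l=-m_l=0$. The frame equations reduce to
\begin{equation}
\rho=4\mu r+2w\,,\qquad[r,u]=4\mu\,\ii u\,,\qquad[w,u]=(2-4\mu^2)\,\ii u\,.
\end{equation}

Put $g_0^2=8\mu^2+4=-\rho\cdot\rho$ and $u_3=\rho/g_0$. Then $u_1,u_2,u_3$
span a timelike $\su(2)$. Let $b$ be the component of $r$ orthogonal to
$\rho$. It commutes with $\rho$. It also commutes with $u$, because $[b,u]$ is
a multiple of $u_2$ and $u_2\cdot[b,u]=b\cdot\rho=0$. Finally,
$r\cdot\rho=-4\mu$ gives $16\mu^2=g_0^2(1+|b|^2)$. This is family A, with
$\fg=\{e_1,c,c^*\}^\perp$.

\subsection{The Cases $a=2/3$ and $a=1$}

For $a=2/3$, the vectors $r,c$ are null with $r\cdot c=2/3$. We let $\fn$ be
the neutral space orthogonal to $e_1,r,c$. For $a=1$, we have $c\cdot c=-1$
and $r\cdot c=0$, and we let $\fn$ be the neutral space orthogonal to $e_1,c$.
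In both cases $\fn$ is Lorentzian and $D$-invariant. Its weights are zero and
possibly one pair $\pm\sigma$ of multiplicity one; we put $\sigma=0$ if there
is no such pair.

Brackets will be taken modulo $c$. This makes the sum $\fg'$ of $\fn$ and the
charged space a metric Lie algebra. Let $w$ be the projection of $e_2$ on
$\fn$, with weight components $w^\pm,w^0$. From \eqref{common}, \eqref{eig}
and \eqref{F4}, we find
\begin{equation}
\label{eigw}
(D-\ii\,\ad_w)u=\Delta u\,,
\end{equation}
where
\begin{equation}
\begin{array}{c|cccc}
a&e_2&w\cdot w&\Delta&\rho\\ \hline
2/3&w-3\mu r-\frac94\mu c&-1-9\mu^2&\frac43+12\mu^2&(\frac43-D)w\\[1mm]
1&w+2\mu c&4\mu^2-1&1&2\mu r+(1-D)w
\end{array}
\end{equation}

\paragraph{The weights.}
For $a=1$, we have $r\in\fn$, so $\sigma=a$. Suppose that $a=2/3$ and
$\sigma\neq a$. Then $\Lambda^3\fn$ has no component of weight $-a$, so $\fn$
is abelian and the lemma applies to $\ad_w$. If $\sigma<a$, all shifts are
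smaller than $4/3<\Delta$ in size, which is impossible. If $\sigma>a$, then
$w^\pm\neq0$ because $w$ is timelike, and
\begin{equation}
u_2\cdot[w^\pm,u_1]=w^\pm\cdot\rho=(\tfrac43\pm\sigma)\,w^+\cdot w^- .
\end{equation}
So $\ad_{w^+}$ is a non-zero raising operator on $\cC$, and the lowering part
of $\ad_w$ vanishes there. This gives $\sigma=4/3$. The only shift is then
$2/3<\Delta$, which is again impossible. Thus $\sigma=a$ in both cases.

Let $n^\pm\in\fn$ be null vectors of weights $\pm a$ with $n^+\cdot n^-=1$.
The vector $\rho$ has a non-zero component $\rho^+$ of weight $a$. So
$\ad_{n^-}$ is non-zero on $\cC$, and $\lambda=a$ or $2a$. Let $n^+$ act on
$\cC_\lambda$ by the complex number $\chi$. Then $\chi\neq0$. For $a=1$ this
holds because $n^+\propto r$, and for $a=2/3$ it follows from the highest
component of \eqref{eigw}, since $\Delta>\lambda$.

Suppose that $\lambda=2a$, and take $0\neq x\in\cC_\lambda$ and
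$y\in\cC_{-\lambda}$. Then $[x,\ii x]=0$ and $[x,y]=(y\cdot\chi x)\,n^-$. The
Jacobi identity gives
\begin{equation}
(y\cdot\chi x)\,\ii[n^-,x]=(y\cdot\chi\ii x)\,[n^-,x]\,.
\end{equation}
Since $[n^-,x]\neq0$, this forces $\chi=0$. Hence $\lambda=a$.

\paragraph{The algebra.}
The weight $a$ subspace $\fk=\R n^+\oplus\cC_a$ of $\fg'$ is a subalgebra, with
$[u_1^+,u_2^+]=\rho^+\neq0$. Its Jacobi identity makes $\chi$ imaginary. Let
$T_3\propto n^+$ act on $\cC_a$ as $\ii$, and write $w^+=\alpha T_3$. The
highest component of \eqref{eigw} shows that $D=a$ on $\fk$ and
$\alpha=\Delta-a$. Then $\rho^+=\gamma^2T_3$, with
\begin{equation}
\alpha=\tfrac23+12\mu^2,\quad\gamma^2=\tfrac23\alpha\quad(a=2/3)\,;\qquad
\alpha=0,\quad\gamma^2=8\mu^2\quad(a=1)\,.
\end{equation}
Since $\gamma^2>0$, we have $\fk=\su(2)$, and we may put $u_l^+=\gamma T_l$.

The weight zero subspace $\fm$ of $\fg'$ is spacelike. A three-form of weight
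$-a$ has components only in $\Lambda^2\fk^*\wedge\fk$ and
$\fk^*\wedge\Lambda^2\fm$. Therefore $\fg'=\mathfrak d(\su(2),\fm)$. As $D-a$
is a derivation, $D$ has the form \eqref{Da} on $\fg'$.

\paragraph{The components along $\fm$.}
Put $U=u_1^0-iu_2^0$ and $T_\pm=T_1\mp iT_2$. The weight zero parts of
\eqref{eigw} and of $[u_1,u_2]=\rho$ are
\begin{equation}
\label{zero}
(\Delta-E+i\alpha T_3)U=i\gamma T_+w^0,\qquad
\gamma(T_+\bar U-T_-U)=2i(2-a-E)w^0 .
\end{equation}
We decompose the complexification of $\fm$ into joint eigenspaces with Casimir
$C=j(j+1)$, $T_3=im$ and $E=ie$, and put $x=a-ie$. The first equation and its
conjugate become
\begin{equation}
\label{Um}
(x-\alpha m)U_{m+1}=i\gamma T_+w^0_m\,,\qquad
(x+\alpha m)\bar U_{m-1}=-i\gamma T_-w^0_m\,.
\end{equation}
Multiply the second equation in \eqref{zero} by $x^2-\alpha^2m^2$, and use
$T_\pm T_\mp=-(C-m^2\pm m)$. For every non-zero component $w^0_m$, this gives
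\begin{equation}
\label{char}
\gamma^2\big[x(C-m^2)-\alpha m^2\big]=(x+2-2a)(x^2-\alpha^2m^2)\,.
\end{equation}

For $a=1$, we have $R=4\mu\,\ad_{T_3}$, so $m=0$ on $w^0$. Equation
\eqref{char} then requires $e=0$ and $8\mu^2C=1$, so that $\mu^2\leq1/16$.
This is incompatible with $|w^0|^2=w\cdot w=4\mu^2-1$. Hence $w^0=0$ and
$\mu=1/2$, and $U=0$ by \eqref{Um}.

For $a=2/3$, put $A=\frac32\alpha=1+18\mu^2>1$. Equation \eqref{char}
simplifies to
\begin{equation}
x(x+\tfrac23)=\tfrac49\big[A^2m^2+A(C-m^2)\big]\,.
\end{equation}
So $e=0$ and $A^2m^2+A(C-m^2)=2$, whose only solution is $j=1/2$, $A=2$. If
instead $w^0=0$ and $U_{m+1}\neq0$, then \eqref{Um} gives $m=1/A$, and again
$A=2$. Thus $w^0=U=0$ unless $A=2$.

To exclude $A=2$, we use the normalization $u\cdot u=-1$. It gives
\begin{equation}
2\,T_3\cdot w=T_3\cdot\rho=u_2\cdot[T_3,u_1]=-1+{\cal Q}\,,\qquad
{\cal Q}=\tfrac12\sum_m(m-1)|U_m|^2 .
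\end{equation}
Inserting this in $w\cdot w=2\alpha\,T_3\cdot w+|w^0|^2$, we obtain
\begin{equation}
\label{norm}
3\mu^2-\tfrac13=|w^0|^2+\alpha{\cal Q}\,.
\end{equation}
For $A=2$, we have $\mu^2=1/18$, $\alpha=4/3$ and $\gamma^2=8/9$, so the
left-hand side is $-1/6$. By \eqref{Um}, only $U_{3/2}$ and $U_{1/2}$ can be
non-zero, and $|U_{1/2}|^2=\frac14|w^0|^2$. The right-hand side is then at
least $\frac{11}{12}|w^0|^2$, which is a contradiction. Hence $w^0=U=0$, and
\eqref{norm} gives $\mu=1/3$.

\paragraph{The frame.}
In both cases $T_3\cdot w=-1/2$, so $w=\alpha T_3-\frac12T^3$. The lowest
component of \eqref{eigw} makes $u^-_l$ proportional to $T^l$, and the
normalization fixes $u_l^-=-T^l/2\gamma$.

For $a=1$, we have $\omega c=\omega(D-1)e_3=(D-1)e_1=-e_1$. So
$\omega_{\rm s}$ acts on $\fg'$. It commutes with $D$, and its image lies in
the centre of $\fg'$, which consists of the singlets in $\fm$. This is
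family C.

For $a=2/3$, the vector $T_0=r-\frac43T_3$ commutes with $\fk$. Put
$T^0=\frac32c$, and take $T^3+\frac43T^0$ as the new $T^3$. Then $e_1^\perp$
becomes $\mathfrak d(\mathfrak u(2),\fm)$, and the frame is that of family B.
This completes the proof of Theorem \ref{thm2}.

\end{document}
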